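\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\neps}{\nu,\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of the small obstacle inviscid limit]
{A short proof of the vanishing viscosity limit around a small obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iftimie, Lopes Filho and Nussenzveig Lopes proved that viscous incompressible
flow past a no-slip obstacle converges to full-space Euler flow as the viscosity
vanishes, if the initial velocities converge in $L^2$ and the size of the
obstacle is at most a small multiple of the viscosity. We give a short proof of
this theorem, with its rate, in two and three dimensions. We pull the Euler flow
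back by a map which collapses the obstacle to a point, and the energy estimate
then follows from one pointwise bound. A more careful choice of the map shows
that the multiple need not be small.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to simplify the proof of the main theorem of
\cite{iln09}, on the joint limit of small viscosity and small obstacle. Let
$\Omega\subset\R^n$, $n=2,3$, be a nonempty smooth bounded open set with
connected exterior, and write $\Pi_\vare=\R^n\setminus\vare\overline\Omega$. Let
$u$ be a smooth Euler flow in $\R^n\times[0,T]$ with initial velocity $u_0$, and
let $u^{\neps}$ be a Navier-Stokes flow in $\Pi_\vare$ with viscosity $\nu$,
no-slip boundary condition and initial velocity $\vartheta^\vare$. We prove that
\[
\sup_{0\le t\le T}\|u^{\neps}(t)-u(t)\|_{L^2}
\le C_2\bigl(\|\vartheta^\vare-u_0\|_{L^2}+\sqrt\nu\,\bigr)
\quad\text{if }\vare\le C_1\nu,
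\]
with constants depending only on $\Omega$, $u_0$ and $T$. This contains both
assertions of \cite[Theorem 1]{iln09}. As in that paper, we allow Leray
solutions in three dimensions and flows of infinite energy in two.

For a fixed no-slip obstacle the vanishing viscosity limit is a long-standing
problem; see Kato's criterion \cite{kato} and the survey \cite{mm}. The small
obstacle limit at fixed viscosity was treated in \cite{iln06,ik}. The theorem of
\cite{iln09} has been extended to perforated domains by Lacave and Mazzucato
\cite{lm} and by H\"ofer \cite{hofer}, to a moving body by You \cite{you}, and
to variable density by H\"ubner-Rosenau and Schr\"oder \cite{hs}, who also
improve the rate in three dimensions. All these proofs compare $u^{\neps}$ with
a divergence-free modification of $u$ that vanishes on the obstacle. In
\cite{iln09,you,hs} one cuts off a stream function, and normalizes both the
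stream function and the pressure at the obstacle to compensate for the
derivatives of the cut-off. In \cite{lm} one cuts off the velocity and repairs
the divergence with the Bogovski\u{\i} operator. The resulting error terms are
then estimated one at a time.

We keep the general scheme of \cite{kato,iln09}: an energy estimate in which a
Poincar\'e inequality lets viscosity absorb the contribution of the region near
the boundary. We make two changes. First, the comparison field is the Piola
transform of $u$ by a map that sends the obstacle to a point. This requires no
stream function, integral operator or normalization, and the only bound we need
is read off from the chain rule. Second, we leave the error in one piece, with
the Euler pressure inside it, and estimate it pointwise. The Piola transform is
a classical way of preserving the divergence constraint; see \cite{iw} for
moving domains and \cite{eg} for mollifiers with boundary conditions. Hiding a
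region by identifying it with a point is the idea behind cloaking \cite{glu}. We
know of no earlier use of this construction in the present problem.

Three sections follow. Section 2 contains the statement and the entire proof of
the main theorem. Section 3 is a supplement, in which we use Hopf's logarithmic
cut-off \cite{hopf} to allow any value of $C_1$. In Section 4 we interpret the
results and recover the enstrophy bound of \cite{iln09}.

\section{Main theorem}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\R^n)$. Throughout, $0<\vare\le1$, and $K$ denotes positive constants that
depend only on $\Omega$, $u_0$ and $T$.

Let $u$ be a smooth solution of
\[
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0,\qquad u(0)=u_0
\]
in $\R^n\times[0,T]$. Here $T$ is arbitrary if $n=2$, and less than the lifespan
of the solution if $n=3$. The smoothness we use is that $u$ is $C^1$ on
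$\R^n\times[0,T]$, that $u$ and $\nabla u$ are bounded, and that
$\nabla u,\nabla p\in L^\infty(0,T;L^2)$. By the equation, $\nabla p$ is then
continuous and $\partial_tu\in L^\infty(0,T;L^2)$.

The viscous flow is a weak solution of
\begin{equation}\label{ns}
\left\{\begin{array}{ll}
\partial_tu^{\neps}+u^{\neps}\cdot\nabla u^{\neps}+\nabla p^{\neps}
=\nu\Delta u^{\neps}&\text{in }\Pi_\vare\times(0,T),\\
\dive u^{\neps}=0&\text{in }\Pi_\vare\times(0,T),\\
u^{\neps}=0&\text{on }\partial\Pi_\vare\times(0,T),\\
u^{\neps}(0)=\vartheta^\vare&\text{in }\Pi_\vare,
\end{array}\right.
\end{equation}
where $\vartheta^\vare$ is divergence-free and tangent to the boundary. Both
fields are extended by zero to the obstacle. We work in the class in which the
energy estimate of \cite{iln09} is carried out, namely
\[
u^{\neps}-u\in C_w([0,T];L^2(\R^n))\cap L^2(0,T;H^1(\R^n)).
\]
If $n=2$, neither flow need have finite energy. If $n=3$, then, as in
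\cite{iln09}, $\vartheta^\vare$ and $u_0$ belong to $L^2$ and $u^{\neps}$ is any
Leray solution, so that
\begin{equation}\label{leray}
\|u^{\neps}(t)\|^2+2\nu\int_0^t\|\nabla u^{\neps}\|^2\,ds
\le\|\vartheta^\vare\|^2,\qquad 0\le t\le T.
\end{equation}

\begin{theorem}[Iftimie, Lopes Filho and Nussenzveig Lopes]\label{main}
There are constants $C_1,C_2>0$, depending only on $\Omega$, $u_0$ and $T$, such
that $\vare\le C_1\nu$ implies
\[
\sup_{0\le t\le T}\|u^{\neps}(t)-u(t)\|
\le C_2\bigl(\|\vartheta^\vare-u_0\|+\sqrt\nu\,\bigr).
\]
In particular, in this regime the left-hand side tends to zero with $\nu$ if
$\|\vartheta^\vare-u_0\|\to0$ as $\vare\to0$, and it is $\mathcal O(\sqrt\nu)$
if $\|\vartheta^\vare-u_0\|=\mathcal O(\sqrt\nu)$.
\end{theorem}

The proof uses two elementary lemmas. Fix an open ball
$B\supset\overline\Omega$ centered at the origin, and a smooth function
$0\le\varphi\le1$ which vanishes near $\overline\Omega$ and equals $1$ outside a
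compact subset of $B$. The map $\Phi(y)=\varphi(y)y$ collapses $\Omega$ to the
origin. Let $A$ be the adjugate of the Jacobian matrix $D\Phi$, so that
$D\Phi\,A=(\det D\Phi)I$, and set
\begin{equation}\label{piola}
u^\vare(x,t)=A(x/\vare)\,u\bigl(\vare\Phi(x/\vare),t\bigr).
\end{equation}

\begin{lemma}\label{field}
The field $u^\vare$ is divergence-free, vanishes near $\vare\overline\Omega$,
equals $u$ outside $\vare B$, and satisfies
\begin{equation}\label{bound}
|u^\vare|+|\partial_tu^\vare|+\vare|\nabla u^\vare|\le K
\quad\text{in }\vare B\times[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Near $\overline\Omega$ we have $A=0$, and outside $B$ we have $\Phi(y)=y$ and
$A=I$. The chain rule gives \eqref{bound}, since $A$ and $\Phi$ are fixed smooth
functions and $u$ is $C^1$ on $\overline B\times[0,T]$. The columns of $A$ are
divergence-free: they are $-\nabla^\perp\Phi_2$ and $\nabla^\perp\Phi_1$ if
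$n=2$, and $\nabla\Phi_2\times\nabla\Phi_3$ and its cyclic permutations if
$n=3$. Hence, with $y=x/\vare$,
\[
\dive u^\vare
=\sum_{j,k}(D\Phi\,A)_{jk}(y)\,(\partial_ju_k)(\vare\Phi(y),t)
=\det D\Phi(y)\,(\dive u)(\vare\Phi(y),t)=0.\qedhere
\]
\end{proof}

The second lemma is the Poincar\'e inequality also used in \cite{iln09}. It has
a direct proof.

\begin{lemma}\label{poincare}
If $f\in H^1(\R^n)$ vanishes on $\vare\Omega$, then
$\int_{\vare B}|f|^2\le K\vare^2\|\nabla f\|^2$.
\end{lemma}

\begin{proof}
By scaling we may take $\vare=1$. Let $m$ be the mean of $f$ over $B$. Since
$|\Omega|\,|m|^2=\int_\Omega|f-m|^2$, we have
\[
\int_B|f|^2=\int_B|f-m|^2+|B|\,|m|^2
\le\Bigl(1+\frac{|B|}{|\Omega|}\Bigr)\int_B|f-m|^2,
\]
and $\int_B|f-m|^2\le K\int_B|\nabla f|^2$ is the usual Poincar\'e inequality in
a ball.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Put
\[
v=u^{\neps},\qquad W=v-u^\vare,\qquad
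F=\partial_tu^\vare+v\cdot\nabla u^\vare+\nabla p .
\]
In this notation the first equation in \eqref{ns} reads
\begin{equation}\label{weq}
\partial_tW+v\cdot\nabla W-\nu\Delta v+\nabla(p^{\neps}-p)=-F.
\end{equation}
The field $W$ is divergence-free and vanishes on the obstacle. Multiplying by
$W$ gives the usual relative energy inequality
\begin{equation}\label{rel}
\|W(t)\|^2+2\nu\int_0^t(\nabla v,\nabla W)\,ds
\le\|W(0)\|^2-2\int_0^t(F,W)\,ds,
\end{equation}
whose standard justification for weak solutions is written out in
\S\ref{two} and \S\ref{three}.

Outside $\vare B$ we have $u^\vare=u$, so $F=W\cdot\nabla u$ by the Euler
equations. Inside $\vare B$, \eqref{bound} gives $|F|\le K(1+|W|)/\vare$. By
Lemma \ref{poincare} and $|\vare B|\le K\vare^2$, there is therefore a constant
$K_1=K_1(\Omega,u_0,T)$ such that
\begin{equation}\label{key}
2|(F,W)|\le K\|W\|^2+\frac K\vare\int_{\vare B}(1+|W|^2)\,dx
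\le K_1\bigl(\|W\|^2+\vare+\vare\|\nabla W\|^2\bigr).
\end{equation}
Splitting $\R^n$ in the same way gives $\|\nabla u^\vare\|\le K$ and
$\|u^\vare-u\|\le K\vare$. In particular,
\[
2(\nabla v,\nabla W)=\|\nabla v\|^2+\|\nabla W\|^2-\|\nabla u^\vare\|^2
\ge\|\nabla v\|^2+\|\nabla W\|^2-K.
\]
Take $C_1=1/K_1$. If $\vare\le C_1\nu$, the last term of \eqref{key} is absorbed
by the left-hand side of \eqref{rel}, and we are left with
\begin{equation}\label{gron}
\|W(t)\|^2+\nu\int_0^t\|\nabla v\|^2\,ds
\le\|W(0)\|^2+K\nu+K_1\int_0^t\|W\|^2\,ds.
\end{equation}
Gronwall's lemma yields $\|W(t)\|^2\le K(\|W(0)\|^2+\nu)$. This proves the
theorem, because $W$ differs from $u^{\neps}-u$ by at most
$K\vare\le K\sqrt{C_1\nu}$ in $L^2$ at every time, including $t=0$.

\smallskip
We now justify \eqref{rel}. Let $V$ be the space of divergence-free fields in
$H^1_0(\Pi_\vare)$. The smooth compactly supported ones are dense in $V$
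\cite[Section III.4]{galdi}, and $W\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$.

\subsection{Case $n=2$}\label{two}
The fields $F$ and $\nabla v$ belong to $L^2(0,T;L^2)$. So does
$v\otimes W=u^\vare\otimes W+W\otimes W$, by Ladyzhenskaya's inequality
$\|W\|_{L^4}^2\le K\|W\|\,\|\nabla W\|$. Thus \eqref{weq} gives
$\partial_tW\in L^2(0,T;V')$. By the Lions-Magenes lemma
\cite[Chapter III, Lemma 1.2]{temam}, a field in $L^2(0,T;V)$ with this property
is continuous in time with values in $L^2$ and satisfies
$\frac{d}{dt}\|W\|^2=2\langle\partial_tW,W\rangle$. Since
$(v\cdot\nabla W,W)=0$, we obtain \eqref{rel}, with equality.

\subsection{Case $n=3$}\label{three}
Now $\|v\|_{L^4}^2\le K\|v\|^{1/2}\|\nabla v\|^{3/2}$, so
$v\otimes v\in L^{4/3}(0,T;L^2)$. By density, the field
$u^\vare\in H^1(0,T;L^2)\cap L^4(0,T;V)$ is then an admissible test function for
\eqref{ns}. As $(\nabla p,v)=0$, testing with it gives
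\[
(v,u^\vare)\Big|_0^t+\nu\int_0^t(\nabla v,\nabla u^\vare)\,ds=\int_0^t(F,v)\,ds.
\]
As $(\nabla p,u^\vare)=(v\cdot\nabla u^\vare,u^\vare)=0$, we also have
\[
\|u^\vare\|^2\Big|_0^t=2\int_0^t(F,u^\vare)\,ds.
\]
Adding the second identity to \eqref{leray} and subtracting twice the first
gives \eqref{rel}. \qed

\medskip
\noindent{\bf Remark:} In \cite{iln09} one derives an evolution equation for the
cut-off field, and then treats the convection, pressure and time derivative
errors separately, using further integrations by parts and five groups of
estimates. Here \eqref{bound} and \eqref{key} do all of this work. No
cancellation near the obstacle is needed, because an error of size $1/\vare$ on
$\vare B$ has integral $\mathcal O(\vare)$, which is no larger than the viscous
error.

\section{Larger obstacles}

Any cut-off $\varphi$ will do for Theorem \ref{main}. The first question raised
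at the end of \cite{iln09} is whether the smallness condition on the obstacle
can be weakened. It can, by taking for $\varphi$ a logarithmic cut-off, as Hopf
\cite{hopf} did for the stationary boundary value problem.

\begin{theorem}\label{large}
There is a constant $C=C(\Omega,u_0,T)$ such that, for all $\nu>0$ and
$0<\vare\le1$,
\[
\sup_{0\le t\le T}\|u^{\neps}(t)-u(t)\|
\le C\bigl(\|\vartheta^\vare-u_0\|+\sqrt\nu\,e^{C\vare/\nu}\bigr).
\]
\end{theorem}

\begin{proof}
Let $d(y)=\operatorname{dist}(y,\Omega)$. Choose $0<d_0\le1$ so small that the
closure of the collar $\{0<d<d_0\}$ lies in $B$ and in a tubular neighborhood of
$\partial\Omega$. Hardy's inequality states that
$\int_0^{d_0}g^2s^{-2}\,ds\le4\int_0^{d_0}(g')^2\,ds$ when $g(0)=0$. Applying it
along the normals and rescaling, we get
\begin{equation}\label{hardy}
\int_{\{0<d(x/\vare)<d_0\}}\frac{|f(x)|^2}{d(x/\vare)^2}\,dx
\le K\vare^2\|\nabla f\|^2,\qquad f\in H^1_0(\Pi_\vare).
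\end{equation}

Fix a smooth $h:\R\to[0,1]$ which equals $0$ on $(-\infty,-1]$ and $1$ on
$[-1/2,\infty)$. Let $L\ge1$ be a parameter, on which the constants $K$ will not
depend. In \eqref{piola} we take
\[
\varphi=h\bigl(L^{-1}\log(d/d_0)\bigr)\ \text{ in }\Pi_1,\qquad
\varphi=0\ \text{ in }\overline\Omega.
\]
The gradient of $\varphi$ is supported in $S=\{d_0e^{-L}\le d<d_0\}$, where
$|\nabla\varphi|\le K/(Ld)$ and $|\nabla^2\varphi|\le K/(Ld^2)$. We have
\[
D\Phi=\varphi I+y\otimes\nabla\varphi,\qquad
A=\varphi^{n-2}\bigl[(\varphi+y\cdot\nabla\varphi)I-y\otimes\nabla\varphi\bigr],
\]
so $|A|+|D\Phi|\le K+K/(Ld)$ and $|\nabla A|\le K/(Ld^2)$ in $S$. Consequently,
with $y=x/\vare$,
\begin{equation}\label{grad}
|\nabla u^\vare(x,t)|
\le K\Bigl(\frac{|\nabla A(y)|}{\vare}+|A(y)|\,|D\Phi(y)|\Bigr)
\le K+\frac{K\,\mathbf 1_S(y)}{\vare L\,d(y)^2}.
\end{equation}
Since $1/d\le Ke^L$ in $S$, Lemma \ref{field} holds with $Ke^{2L}$ in place of
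$K$. Hence $\|\nabla u^\vare\|\le Ke^{2L}$ and $\|u^\vare-u\|\le K\vare e^{2L}$.
Moreover, the field
\[
F-W\cdot\nabla u^\vare=\partial_tu^\vare+u^\vare\cdot\nabla u^\vare+\nabla p
\]
vanishes outside $\vare B$ and is bounded by $Ke^{4L}/\vare$ inside. Using
$e^{4L}|W|\le Le^{8L}+|W|^2/L$, and then \eqref{grad}, \eqref{hardy} and Lemma
\ref{poincare}, we find
\begin{align*}
2|(F,W)|&\le2\int_{\R^n}|\nabla u^\vare|\,|W|^2\,dx
+\frac K\vare\int_{\vare B}\Bigl(Le^{8L}+\frac{|W|^2}{L}\Bigr)dx\\
&\le K_2\Bigl(\|W\|^2+\vare Le^{8L}+\frac\vare L\|\nabla W\|^2\Bigr),
\end{align*}
with $K_2=K_2(\Omega,u_0,T)$. Choose $L=1+K_2\vare/\nu$, so that
$K_2\vare\le L\nu$. The last term is absorbed in \eqref{rel} as before, and
Gronwall's lemma gives
\[
\|W(t)\|^2\le K\bigl(\|W(0)\|^2+\nu L^2e^{8L}\bigr).
\]
Together with $\|u^\vare-u\|^2\le K\nu Le^{4L}$, this proves the theorem.
\end{proof}

\section{Interpretation and conclusions}

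For Euler velocities of order one, $\vare/\nu$ is the local Reynolds number of
\cite{iln09}. Its role is visible in \eqref{key}. Bringing the fluid to rest
over a distance $\vare$ creates a strain of order $1/\vare$, while viscosity
damps disturbances near the obstacle at a rate of order $\nu/\vare^2$. The
condition $\vare\le C_1\nu$ says that the damping is the stronger effect.

We kept the dissipation in \eqref{gron}, so the enstrophy bound of \cite{iln09}
is an immediate consequence.

\begin{corollary}
If $\vare\le C_1\nu$ and $\|\vartheta^\vare-u_0\|=\mathcal O(\sqrt\nu)$, then
$\int_0^T\|\nabla u^{\neps}\|^2\,dt$ is bounded independently of $\nu$ and
$\vare$.
\end{corollary}

\begin{proof}
Under these hypotheses $\sup_t\|W(t)\|^2=\mathcal O(\nu)$. Take $t=T$ in
\eqref{gron} and divide by $\nu$.
\end{proof}

Theorem \ref{large} shows that the rate $\sqrt\nu$ persists at every bounded
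local Reynolds number. For convergent initial data it also gives convergence
when $\vare\le c\,\nu\log(1/\nu)$ with $c<1/(2C)$. The argument does not reach
$\vare=\nu^\alpha$ with $0<\alpha<1$, and we do not know whether convergence
holds in that regime.

\begin{thebibliography}{99}

\bibitem{eg} A. Ern and J.-L. Guermond, \emph{Mollification in strongly
Lipschitz domains with application to continuous and discrete de Rham
complexes}, Comput. Methods Appl. Math. \textbf{16} (2016), 51--75.

\bibitem{galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{glu} A. Greenleaf, M. Lassas and G. Uhlmann, \emph{On nonuniqueness for
Calder\'on's inverse problem}, Math. Res. Lett. \textbf{10} (2003), 685--693.

\bibitem{hofer} R. M. H\"ofer, \emph{Homogenization of the Navier-Stokes
equations in perforated domains in the inviscid limit}, arXiv:2209.06075.

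\bibitem{hopf} E. Hopf, \emph{Ein allgemeiner Endlichkeitssatz der
Hydrodynamik}, Math. Ann. \textbf{117} (1941), 764--775.

\bibitem{hs} E. H\"ubner-Rosenau and J. Schr\"oder, \emph{The vanishing
viscosity limit for the inhomogeneous incompressible Navier-Stokes equations
around a small obstacle}, arXiv:2610.38881.

\bibitem{ik} D. Iftimie and J. P. Kelliher, \emph{Remarks on the vanishing
obstacle limit for a 3D viscous incompressible fluid}, Proc. Amer. Math. Soc.
\textbf{137} (2009), 685--694.

\bibitem{iln06} D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes,
\emph{Two-dimensional incompressible viscous flow around a small obstacle},
Math. Ann. \textbf{336} (2006), 449--489.

\bibitem{iln09} D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes,
\emph{Incompressible flow around a small obstacle and the vanishing viscosity
limit}, Comm. Math. Phys. \textbf{287} (2009), 99--115; arXiv:0801.4935.

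\bibitem{iw} A. Inoue and M. Wakimoto, \emph{On existence of solutions of the
Navier-Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. \textbf{24} (1977), 303--319.

\bibitem{kato} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary
Navier-Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential
Equations, Math. Sci. Res. Inst. Publ. 2, Springer, 1984, 85--98.

\bibitem{lm} C. Lacave and A. Mazzucato, \emph{The vanishing viscosity limit in
the presence of a porous medium}, Math. Ann. \textbf{365} (2016), 1527--1557;
arXiv:1503.06554.

\bibitem{mm} Y. Maekawa and A. Mazzucato, \emph{The inviscid limit and boundary
layers for Navier-Stokes flows}, arXiv:1610.05372.

\bibitem{temam} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical
Analysis}, North-Holland, 1977.

\bibitem{you} X. You, \emph{A small rigid body immersed in a three-dimensional
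viscous fluid and the vanishing viscosity limit}, arXiv:2608.22380.

\end{thebibliography}

\end{document}
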